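\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sm}{\mathsf m}
\newcommand{\sg}{\mathsf g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}[lemm]{Remark}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{thm}[lemm]{Theorem}
\numberwithin{equation}{section}

\begin{document}

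\title[The shallow water limit through Bragg resonances]
{The shallow water limit through Bragg resonances over a rough bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional gravity water waves in the shallow water
regime, over a periodic bottom with finitely many Fourier modes whose
amplitude and period are of order $\gamma\ll1$. Craig, Lannes and Sulem
found that their homogenized model fails when the mean flow resonates
with the bottom, and left open whether the leading order dynamics is
then modified. We answer this question, locally in time, for
nondegenerate resonances. Solutions of the Euler equations exist beyond
the onset of resonance, for a time independent of $\gamma$, and still
converge to the solution of the classical shallow water equations. The
resonance emits a train of lee waves of amplitude $\sqrt\gamma$, which is
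the exact rate of convergence in $L^2$. We derive and justify effective
equations for these waves and for their drag on the mean flow, which is
of order $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

The shallow water equations are used over sea beds that vary on scales
much shorter than the waves, although their derivation assumes a slowly
varying depth. Craig, Lannes \& Sulem \cite{CLS} examined this situation
for a periodic bottom whose period is comparable to the depth. They
constructed an approximate solution of the Euler equations, made of a
shallow water flow and a small periodic corrector, and proved its
consistency. They also discovered an obstruction. Where the mean velocity
equals the phase speed of a wave having one of the wavelengths of the
bottom, the corrector grows secularly and the expansion is lost. They
regarded it as likely that this nonlinear Bragg resonance changes the
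leading order dynamics, and left the question open. Resonance is not an
exceptional event: it occurs for an open set of flows, and a flow which
is initially free of it can develop it later.

In this paper we follow exact solutions of the Euler equations through a
nondegenerate resonance, in one horizontal dimension. The secular growth
stops because waves are carried out of the resonant region, which they
leave with an amplitude equal to the square root of that of the
corrector. The shallow water limit survives, and the waves act back on the
mean flow at the next order.

For flat or slowly varying bottoms, the shallow water limit was justified
by Kano \& Nishida \cite{KN} and Alvarez-Samaniego \& Lannes \cite{AL},
among others. These estimates are not uniform for rapidly varying
bottoms. Homogenized long wave models were derived by Rosales \&
Papanicolaou \cite{RP} and Craig, Guyenne, Nicholls \& Sulem \cite{CGNS}.
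The work closest to ours, besides \cite{CLS}, is that of Gloria \& Lee
\cite{GL}. They extend the consistency theorem to nonperiodic bottoms,
again under a nonresonance condition, and point out that a uniform
stability theory is missing. We know of no justification of the limit in
the presence of a resonance.

The formal picture has precedents. The description of slow passage through
resonance by a Fresnel integral is classical, and Kiselev, Glebov \&
Lazarev \cite{KGL} used it to construct asymptotic solutions of a forced
Klein--Gordon equation. The coupling of wave action with a mean flow is
due to Whitham \cite{Wh}. The difficulty is stability. A wave of amplitude
$\sqrt\gamma$ and wavelength $\gamma$ produces a factor
$\exp(Ct/\sqrt\gamma)$ in the usual energy estimates, so that times of
order one correspond to its cubic time scale. For a fluid at rest over a
flat bottom this scale is reached with normal forms \cite{Sh}, by
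Harrop-Griffiths, Ifrim \& Tataru \cite{HIT} for the lifespan and by
D\"ull, Schneider \& Wayne \cite{DSW} for the Schr\"odinger approximation.
The latter must already deal with a resonance between short and long
waves. Here the depth and the current vary by amounts of order one, and
the wave is continually created in a thin layer. We treat this situation
in space-time norms of the type introduced by Bourgain \cite{B}, built on
the propagator of the variable background.

\subsection{General setting}
We use the scaling of \cite{CLS}, in which the shallowness parameter is
$\gamma^2$. The fluid occupies the region
$-1+\gamma b(X/\gamma)<z<\zeta(t,X)$, $X\in\R$, where
$b(x)=\sum\hat b_me^{imx}$ is a real trigonometric polynomial of mean
zero. The potential solves $\gamma^2\varphi_{XX}+\varphi_{zz}=0$, has no
flux through the bottom, and equals $\psi$ at the surface. With
$G\psi=(\varphi_z-\gamma^2\zeta_X\varphi_X)|_{z=\zeta}$, the equations are
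\begin{equation}\label{ww}
\partial_t\zeta=\gamma^{-2}G\psi,\qquad
\partial_t\psi+\zeta+\frac12\psi_X^2
=\gamma^2\frac{(\gamma^{-2}G\psi+\zeta_X\psi_X)^2}{2(1+\gamma^2\zeta_X^2)} .
\end{equation}
Our unknown is $U=(\zeta,v)$, with $v=\psi_X$. We fix $t_*\ge0$ and a
smooth $H^\infty$-valued solution $U_0=(\zeta_0,V_0)$, defined for $t$
near $[0,t_*]$, of the shallow water system
\begin{equation}\label{sw}
\partial_t\zeta_0+\partial_X(hV_0)=0,\qquad
\partial_tV_0+\partial_X(\zeta_0+\tfrac12V_0^2)=0,\qquad
h=1+\zeta_0\ge\alpha_0>0 .
\end{equation}
For $\iota=\pm$ we set
\[
c=\Big(\frac{\tanh h\xi}{\xi}\Big)^{1/2},\quad \omega=\xi c,\quad
p_\iota=V_0\xi+\iota\omega,\quad
A_0(\xi)=\begin{pmatrix}V_0&c^2\\1&V_0\end{pmatrix}.
\]
A point $(t,X)$ is \emph{resonant} if
\[
\Xi:=kV_0+\iota\,\omega(h,k)=0
\]
for a sign $\iota$ and an integer $k\ge1$ with $\hat b_k\neq0$. This is the
condition of \cite{CLS}. The pair $(k,\iota)$ is then unique. The resonance
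is \emph{nondegenerate} if $(\partial_t+\mathsf v\partial_X)\Xi\ne0$ at
the point when $\mathsf v$ is the group velocity $\partial_\xi p_\iota(k)$
or one of the characteristic speeds $V_0\pm\sqrt h$. We assume:
\begin{itemize}
\item[(H)] there is no resonant point with $0\le t<t_*$, and those with
$t=t_*$ are finite in number and nondegenerate.
\end{itemize}

\begin{rema}
By \eqref{sw},
$(\partial_t+\mathsf v\partial_X)\Xi
=(\iota\partial_h\omega,k)(\mathsf v-A_0(0))\partial_XU_0$.
The row $(\iota\partial_h\omega,k)$ is not a left eigenvector of $A_0(0)$,
because $\sqrt h\,\partial_h\omega\le k/2$. If $t_*>0$, then
$\partial_X\Xi=0$ at a first resonant point, so nondegeneracy only means
that $\partial_XU_0\neq0$ there. If $t_*=0$, (H) holds when $\partial_XU_0$
avoids four lines at each resonant point, a generic condition on $U_0(0)$.
\end{rema}

\subsection{Presentation of results}
The main result is Theorem \ref{main}. Suppose first that $t_*>0$, and take
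any initial data
\begin{equation}\label{data}
U(0,X)=U_0(0,X)+\gamma u_1(X,X/\gamma),
\end{equation}
where $u_1\in H^\infty(\R\times\T)$ has mean zero in the second variable.
The choice $u_1=0$ is allowed. We prove that there is $T>t_*$ such that,
for all small $\gamma$, the solution of \eqref{ww} exists on $[0,T]$ and
\begin{equation}\label{conv}
|U-U_0|_{L^\infty}\le C_\theta\gamma^{1/2-\theta},\qquad
|U-U_0|_{L^2(dX)}\le C\gamma^{1/2}
\end{equation}
there, for every $\theta>0$. If the flow is resonant from the start
($t_*=0$), the same holds for data which contain the outgoing wave
described next.

The second result identifies the effect of the resonance. Near each
resonant point we construct a phase $\phi$, an amplitude $A$, and a
function $s$ which vanishes on the resonant curve and is positive on the
side where the rays leave it. Then, in $L^2(dX)$,
\begin{equation}\label{lee}
\zeta=\zeta_0+2\sqrt\gamma\,
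\re\big(A\,\Phi(s/\sqrt\gamma)\,e^{i\phi/\gamma}\big)+O(\gamma^{1-\theta}),
\end{equation}
where $\Phi$ is a Fresnel integral going from $0$ to $1$. In the sense of
distributions on $(0,T)\times\R$,
\begin{equation}\label{weak}
\gamma^{-1}(\zeta-\zeta_0)^2\to\omega\cA,\qquad
\gamma^{-1}(U-U_0)\to(\zeta_1,V_1),
\end{equation}
and the limits satisfy, with $\omega$ evaluated at $(h,\phi_X)$,
\begin{equation}\label{eff}
\left\{\begin{aligned}
&\partial_t\cA+\partial_X\big((V_0+\iota\partial_\xi\omega)\cA\big)
 =\pi\omega\,|\hat b_k|^2\sech^2(kh)\,\delta(\Xi),\\
&\partial_t\zeta_1+\partial_X(V_0\zeta_1+hV_1+\iota\phi_X\cA)=0,\\
&\partial_tV_1+\partial_X(\zeta_1+V_0V_1+\cA\,\partial_h\omega)=0 .
\end{aligned}\right.
\end{equation}
Here $\delta$ is the Dirac mass, and the contributions of distinct resonant
points add up. Since the source in \eqref{eff} is not zero, the $L^2$ rate
in \eqref{conv} is optimal.

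The time $T$ is independent of $\gamma$, but it may be close to $t_*$. We
do not treat caustics of the lee waves, degenerate resonances, data of the
form \eqref{data} when $t_*=0$, or two horizontal dimensions.

\section{Euler equations in the fast variables}

\subsection{Notation}
We set $\e=\sqrt\gamma$, $\tau=t/\gamma$, $x=X/\gamma$, $D=-i\partial_x$ and
$D_\tau=-i\partial_\tau$. From now on single bars denote norms in $x$,
while $\|\cdot\|$ and $\jb{\cdot,\cdot}$ refer to $L^2(d\tau dx)$. A
\emph{slow} function is a function of $(t,X)$ which is bounded with all
its derivatives. A function is $O(\e^j)$ if this bound holds for it and
for its $(\tau,x)$-derivatives. An operator is $O(\e^j)$ of order $m$ if
this bounds its norms from $H^{n+m}$ to $H^n$. The letter $m_0$ stands for
an absolute number of derivatives. It may grow from line to line, but it
never depends on a Sobolev index, and unspecified orders are at most $m_0$.
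The number $\theta>0$ is arbitrarily small. We fix an even
$\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$.

We write $\Op(q)=q(t,X,D)$, and $S^m$ for the usual symbols of order $m$
that are slow in $(t,X)$. With $\jb\xi_\gamma=(\xi^2+\gamma^2)^{1/2}$, the
class $S(w)$ is defined by
$|\partial_{t,X}^\alpha\partial_\xi^jq|\ls w(\xi)\jb\xi_\gamma^{-j}$. In
the variables $(X,\xi/\gamma)$ this is the standard $(1,0)$ calculus with
a weight \cite[\S18.5--18.6]{H}. Thus $\Op S(1)$ is uniformly bounded on
$L^2$, and each term in a composition gains $\gamma/\jb\xi_\gamma$. Since
$p_\iota\in S(\jb\xi_\gamma)$,
\begin{equation}\label{comm}
[D_\tau+\Op(p_\iota),\Op(q)]\in\gamma\Op S(w)\qquad\text{for }q\in S(w).
\end{equation}
Low frequencies are measured by their wave action:
\[
\sm=\jb D_\gamma^{1/2}\jb D^{-1/2},\qquad \Lambda_n=\sm^{-1}\jb D^n,\qquad
|u|_n=|\Lambda_nu|_{L^2}.
\]
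Note that $|u|_{H^n}\le|u|_n\le\e^{-1}|u|_{H^n}$ and
$|\partial_xu|_n\le|u|_{H^{n+1}}$.

\subsection{The flux and its expansion}
Let $\Psi$ be harmonic in $-1+\beta(x)<z<\zeta(x)$, with $\Psi=0$ on the
bottom and $\Psi_z-\zeta_x\Psi_x=v$ at the surface. Put
$K[\zeta,\beta]v=\Psi|_{z=\zeta}$. As $\Psi$ is the stream function,
\eqref{ww} becomes
\begin{equation}\label{fast}
\partial_\tau U+\partial_x\cF(U,\gamma b)=0,\qquad
\cF=\Big(Kv,\ \zeta+\frac{v^2}2-\frac{(\zeta_xv-\partial_xKv)^2}{2(1+\zeta_x^2)}\Big).
\end{equation}

\begin{lemm}\label{flux}
Assume that the depth $1+\zeta-\beta$ is bounded below.

{\bf (i)} The differentials of $\cF$ in $(U,\beta)$ satisfy
\[
|d^j\cF[u_1,\dots,u_j]|_{H^n}\le C(|U,\beta|_{C^{n+m_0}})\,
|u_1|_{H^{n+m_0}}\prod_{i\ge2}|u_i|_{C^{n+m_0}} .
\]
The same holds with $C$ norms in place of $H$ norms, and with weights
$\jb{x-x_0}^{-l_i}$ on the $u_i$ and their product on the left.

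{\bf (ii)} The operator $K-D^{-1}\tanh D$ maps $H^{-n}$ to $H^n$ and depends
smoothly on $(\zeta,\beta)\in C^{2n+m_0}$, also with such weights.

{\bf (iii)} Up to $O(\gamma)$, the Taylor coefficients of $\cF$ at $(U_0,0)$
are finite sums of compositions of products and operators in $\Op S^m$.
Their multilinear symbols are real. Up to $O(\gamma^2)$, $\cF(U_0,0)$ is the
flux of \eqref{sw} and $d_U\cF(U_0,0)=\Op(A_0+\gamma A_1)$, with
$A_1\in S^{m_0}$.
\end{lemm}

\begin{proof}
Map the domain to a flat strip, affinely in $z$. The problem for $\Psi$ is
coercive on $H^1$ by Poincar\'e's inequality, and it remains so after
conjugation by $e^{a\jb{x-x_0}}$ for small $|a|$. Elliptic estimates
therefore hold in Sobolev and uniformly local Sobolev spaces, with or
without polynomial weights. The coefficients are rational in
$\zeta,\beta,\zeta_x,\beta_x$, and (i) follows by differentiating the inverse.

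For (ii), let $Z=x+i\zeta(x)$. The function $F=\Psi_z+i\Psi_x$ is
holomorphic, and $FZ'=v+i\partial_xKv$ at the surface. Apply the Plemelj
formula at $Z(x)$ to $W\mapsto F(W)e^{-(W-Z(x))^2}$. The kernel
\[
\frac{Z'(x)e^{-(Z(y)-Z(x))^2}}{Z(y)-Z(x)}-\frac{e^{-(y-x)^2}}{y-x}
\]
and the kernel of the bottom integral are smooth, with Gaussian decay.
Taking imaginary parts, $\partial_xKv-i\tanh(D)v$ is given by smooth,
rapidly decreasing kernels acting on the traces of $F$. This proves the
claim from $H^1$ to $H^{2n+2}$. The symmetry of $K$ and interpolation
give (ii).

At a constant state, the Taylor coefficients are found by expanding the
boundary conditions for $\Psi$. Only products, $D$, $c^2(h,D)$ and
$\sech(hD)$ occur. The symbols are real because $\cF$ is real and commutes
with $x\mapsto-x$. To evaluate the coefficients at $U_0$ at a point $x_0$,
write
\[
U_0(\gamma x)=U_0(\gamma x_0)+\gamma(x-x_0)\partial_XU_0(\gamma x_0)
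+O(\gamma^2\jb{x-x_0}^2)
\]
and use the weighted form of (i). The term of order $\gamma$ in
$\cF(U_0,0)$ vanishes by parity.
\end{proof}

We need three explicit terms at a constant state. The derivative in
$\beta$ is $(-V_0\sech(hD)\beta,0)$. The derivative of $K$ in $\zeta$ is
$K_1(\eta)=\eta+c^2\partial_x\eta\,\partial_xc^2$. Since
$K[\zeta,0]1=1+\zeta$, the quadratic part of $\cF$ in a variation
$(\eta,w)$ of $U$ is
\begin{equation}\label{quad}
\big(K_1(\eta)w,\ \tfrac12w^2-\tfrac12(c^2w_x)^2\big).
\end{equation}
The freezing argument, applied to (ii), also gives for $\eta=O(\e)$
\begin{equation}\label{Kexp}
K[\zeta_0+\eta,\gamma b]=\Op(c^2)+K_1(\eta)+O(\gamma),
\end{equation}
with a remainder of order $-\infty$.

\subsection{Linearized equations}
For any reference state $U$, set
\[
B=\frac{\zeta_xv-\partial_xKv}{1+\zeta_x^2},\quad V=v-B\zeta_x,\quad
\mathbf D=\partial_\tau+V\partial_x,\quad \sg=1+\mathbf DB .
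\]
To a variation $(\eta,\dot v)$ we associate the good unknown
$w=\dot v-\partial_x(B\eta)$. The shape derivative formula of Lannes
\cite{L} reads $d(Kv)=V\eta+Kw$. The second component of $d_U\cF$ is then
$(1+VB_x)\eta+Vw+B\partial_x(V\eta+Kw)$. Hence the map
$(\eta,\dot v)\mapsto(\eta,w)$ conjugates $\partial_\tau+\partial_xd_U\cF$ to
\begin{equation}\label{good}
(\eta,w)\mapsto\partial_\tau(\eta,w)+\partial_x(V\eta+Kw,\ \sg\eta+Vw).
\end{equation}
Let $\mathsf C=\Op(c)$, which has an inverse in $\Op S^{1/2}$ for small
$\gamma$. On the kernel of \eqref{good},
\begin{align*}
\mathbf D(\sqrt\sg\eta)+\sqrt\sg\,\partial_x\mathsf C(\mathsf Cw)
&=(\mathbf D\sqrt\sg-\sqrt\sg V_x)\eta-\sqrt\sg\,\partial_x(K-\mathsf C^2)w,\\
\mathbf D(\mathsf Cw)+\sqrt\sg\,\partial_x\mathsf C(\sqrt\sg\eta)
&=([\mathbf D,\mathsf C]-\mathsf CV_x)w
+(\sqrt\sg\,\partial_x\mathsf C-\mathsf C\partial_x\sqrt\sg)\sqrt\sg\eta .
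\end{align*}
So the variables $y_\iota=\sqrt\sg\eta+\iota\mathsf Cw$ conjugate
\eqref{good} to
\begin{equation}\label{diag}
\partial_\tau+i\cH-\cW,\qquad
\cH=\operatorname{diag}_\iota\re\big(VD+\iota\sqrt\sg\Op(\omega)\big),
\end{equation}
where $\re$ denotes the symmetric part and $\cW$ has order zero.

We use the local Cauchy theory \cite{L,ABZ} only for fixed $\gamma$, in the
following form. Data in $H^\infty$ for which the depth and the Taylor
coefficient $\sg$ have positive lower bounds give a unique $H^\infty$
solution of \eqref{fast}. It can be continued as long as these lower bounds
persist and $|U|_{H^{m_0}}$ stays bounded.

\section{Multiple scale expansions near a resonance}

We write everything for one resonant point $(t_*,X_*)$, with $\iota=+$. The
other sign exchanges the two branches. Several points are handled by
summing the same constructions and estimates over disjoint neighborhoods.

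\subsection{The phase and the Fresnel wave}
Near the point, the rays of $p_+$ with wavenumber $k$ are transverse to the
curve $\Sigma=\{\Xi=0\}$. We can therefore solve
\[
\phi_t+p_+(t,X,\phi_X)=0,\qquad \phi=kX\ \text{ and }\ d\phi=k\,dX\ \text{ on }\Sigma .
\]
Let $\cR=\partial_t+\partial_\xi p_+(\phi_X)\partial_X$. If we write
$\phi-kX=f\Xi^2$, the equation gives $2f\cR\Xi=-1$ on $\Sigma$. Thus
\[
\phi=kX+\nu s^2/2,\qquad \nu=\pm1,\qquad \cR s=|\cR\Xi|^{1/2}\ \text{ on }\Sigma=\{s=0\},
\]
with $s$ smooth. We extend $s$ to a slow function, and $\phi$ by this formula.

The \emph{windows} of the branch $+$ are the intervals of radius $4\xi_0$
centered at $0$ and $\pm k$. The branch $-$ has only the window centered
at $0$. By nondegeneracy we can choose $\xi_0>0$ small, and then a small
rectangle $\cO$ around $(t_*,X_*)$, so that on $\overline\cO$
\begin{equation}\label{window}
|\phi_X-k|\le\xi_0/4,\qquad
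s_t+s_X\partial_\xi p_\iota\neq0\ \text{ in the windows of the branch }\iota .
\end{equation}
We shall shrink $\cO$ finitely many times, independently of $\gamma$. Define
\[
\Phi(\sigma)=c_\nu\int_{-\infty}^\sigma e^{-i\nu\sigma'^2/2}d\sigma',\qquad
\fa=\e\,\Phi(s/\e)\,e^{i\phi/\gamma},\qquad \fe_m=\gamma e^{imx},
\]
where $c_\nu=(2\pi)^{-1/2}e^{i\nu\pi/4}$, so that $\Phi(+\infty)=1$. With $d$
the differential in $(t,X)$,
\begin{equation}\label{da}
\gamma\,d\fa=i\fa\,d\phi+c_\nu\fe_k\,ds .
\end{equation}
Let $\Theta$ be smooth, equal to $0$ for $\sigma\le-1$ and to $1$ for
$\sigma\ge1$. Integration by parts gives a symbol $\Phi_1$ of order $-1$
such that
\begin{equation}\label{split}
\fa=\e\,\Theta(s/\e)e^{i\phi/\gamma}+\e\,\Phi_1(s/\e)e^{ikx}.
\end{equation}

A \emph{monomial} is a product $\fm=\fa^j\bar\fa^{j'}\gamma^le^{imx}$. Its
\emph{weight} is $j+j'+2l$ and its \emph{frequency} is $(j-j')k+m$. We put
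$\tau_\fm=(j-j')\phi_t$ and $\xi_\fm=(j-j')\phi_X+m$. A monomial of weight
$j$ is $O(\e^j)$.

\begin{lemm}\label{calc}
Let $q\in S^m$ and $f\in C_0^\infty(\cO)$.

{\bf (i)} As operators,
$\Op(q)f\fa=f\fa\Op(q(\cdot,\xi+\phi_X))+O(\gamma)$, where the remainder has
the order of $\partial_\xi q$.

{\bf (ii)} The function $\Op(q)(f\fm)$ has an expansion, to any weight, in
monomials of the same frequency as $\fm$ with coefficients in
$C_0^\infty(\cO)$. The first term is $q(\xi_\fm)f\fm$. For $\fm=\fa$, the
coefficient of $\fe_k$ equals $-ic_\nu s_X\partial_\xi q(k)f$ on $\Sigma$,
and that of $\gamma\fa$ is the same as in the WKB expansion of
$\Op(q)(fe^{i\phi/\gamma})$.
\end{lemm}

\begin{proof}
The symbol of $\Op(q)f\fa$ at $(x,\xi)$ is $q(X,\xi+D)(f\fa)$ evaluated at
$x$, with $X$ frozen. Factor $D-\phi_X(X)$ out of
$q(X,\xi+D)-q(X,\xi+\phi_X(X))$. By \eqref{da},
$(D-\phi_X(X))(f\fa)(x')=O(\gamma\jb{x-x'})$, which proves (i). Next,
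\eqref{da} gives
\[
\fa(x+y)=E(y,0)\fa(x)+c_\nu\fe_k(x)\int_0^yE(y,y')e^{iky'}s_X(X+\gamma y')\,dy',
\]
with $E(y,y')=\exp\frac i\gamma(\phi(X+\gamma y)-\phi(X+\gamma y'))$.
Expanding in $\gamma$, we write $(f\fm)(x+y)$ in terms of monomials at $x$,
with coefficients and remainders of polynomial growth in $y$. The kernel of
$\Op(q)$ is a rapidly decreasing distribution in $y$, and (ii) follows.
\end{proof}

\subsection{Ansatz and effective equations}
The vectors $\mathbf r=(1,1/c)^T$ and $\mathbf l=\frac12(1,c)$, taken at
$\xi=\phi_X$, are right and left eigenvectors of $A_0(\phi_X)$. Put
$\mathfrak h=2\re(\bar c_\nu\fa\fe_{-k})$ and
$\mathfrak q=2\re(\bar c_\nu\fa\fe_{-k}/i\nu)$. By \eqref{da},
\begin{equation}\label{hq}
\gamma\,d|\fa|^2=\mathfrak h\,ds,\qquad \gamma\,d\mathfrak q=s\,\mathfrak h\,ds .
\end{equation}
Our Ansatz is
\begin{equation}\label{ansatz}
U_a=U_0+2\re(A\mathbf r\,\fa)+\underline U|\fa|^2
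+\sum_{\hat b_m\ne0}u_{(m)}\fe_m+2\re(u'\fa^2)+u''\mathfrak q .
\end{equation}

\begin{prop}\label{approx}
There are $T>t_*$, coefficients $A,\underline U,u',u''\in C_0^\infty(\cO)$
and smooth $H^\infty$-valued $u_{(m)}$ such that, for $0\le t\le T$,
\[
E_a:=\partial_\tau U_a+\partial_x\cF(U_a,\gamma b)
=\partial_x\Big(\sum f_\fm\fm+E_4\Big)+E_5,\qquad |E_j|_{H^n}\ls\e^{j-1}.
\]
The sum is over finitely many monomials of weight $3$, with
$f_\fm\in C_0^\infty(\cO)$ and
\begin{equation}\label{cancel}
\mathbf l\,(f_{\gamma\fa}+f_{|\fa|^2\fa})=0\qquad\text{where }s\ge0 .
\end{equation}
The functions $\cA=2|A|^21_{s>0}/\omega$ and
$(\zeta_1,V_1)=\underline U1_{s>0}$ solve \eqref{eff}. If $t_*>0$, then
$A,\underline U,u',u''$ vanish at $t=0$.
\end{prop}

\begin{proof}
Expand the flux by Lemmas \ref{flux} and \ref{calc}. All terms decay on the
slow scale, so that a remainder $O(\e^j)$ has $H^n$ norm $\ls\e^{j-1}$.

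\smallskip\noindent
- \emph{Nonzero frequencies.} The terms of weight $1$ in $E_a$ vanish by the
eikonal equation. Since $c$ decreases strictly with $|\xi|$, the matrix
$A_0(m)$ is invertible at $(t_*,X_*)$ for $m\ne\pm k$. We can thus cancel the
term in $\fa^2$, with $u'$ equal to $A^2$ times a real vector. In the same way
we cancel the term in $\fe_m$ wherever $m$ is not resonant. The coefficient
of $\fe_k$ can be cancelled by a smooth $u_{(k)}$ if its component along
$\mathbf l$ vanishes on $\Sigma$, because the corresponding eigenvalue $\Xi$ of
$kA_0(k)$ vanishes simply. By Lemma \ref{calc}(ii) this condition is
\begin{equation}\label{Aon}
c_\nu A\,\cR s=\tfrac i2kV_0\sech(kh)\,\hat b_k\qquad\text{on }\Sigma .
\end{equation}

The $\mathbf l$-component of the coefficient of $\gamma\fa$ is a linear
transport expression $\cR A+g_1A$. That of $|\fa|^2\fa$ is
$i(g_2|A|^2+g_3\cdot\underline U)A$, and $g_2,g_3$ are real by Lemma
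\ref{flux}(iii). We impose
\begin{equation}\label{transport}
\cR A+g_1A+i(g_2|A|^2+g_3\cdot\underline U)A=0 .
\end{equation}
To identify $\re g_1$, note that $\re\int D^{-1}\eta\,\bar w\,dx$ is conserved
by \eqref{good}, as $K$ is symmetric. Apply this to WKB solutions of the
equation linearized at $(U_0,0)$. It follows that $\int|A|^2\omega^{-1}dX$ is
constant for every compactly supported solution of $\cR A+g_1A=0$. Hence
\eqref{transport} implies
\begin{equation}\label{action}
\partial_t(|A|^2/\omega)+\partial_X(\partial_\xi p_+|A|^2/\omega)=0 .
\end{equation}

\smallskip\noindent
- \emph{Frequency zero.} By \eqref{quad}, the flux of weight $2$ is
$J|\fa|^2$, where
\[
J=A_0(0)\underline U+2|A|^2\omega^{-1}(\phi_X,\partial_h\omega)^T .
\]
We leave the higher terms of the flux under $\partial_x$. By \eqref{hq}, what
remains is
\[
\gamma(\partial_t\underline U+\partial_XJ)|\fa|^2
+(s_t\underline U+s_XJ+ss_tu'')\mathfrak h+O(\e^5).
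\]
We impose
\begin{equation}\label{mean}
\partial_t\underline U+\partial_XJ=0,\qquad s_t\underline U+s_XJ=0\ \text{ on }\Sigma .
\end{equation}
Then $s_t\underline U+s_XJ=s(s_t^2+s_X^2)f$ with $f$ smooth. For $u''=-s_tf$
the expression above is $\partial_x(s_Xf\mathfrak q)+O(\e^5)$.

\smallskip\noindent
- \emph{Solution of the effective equations.} The curve $\Sigma$ is
noncharacteristic for $\cR$ and for the strictly hyperbolic system
\eqref{mean}. We solve \eqref{action}, \eqref{mean} and \eqref{transport}
near $(t_*,X_*)$, in this order, with data on $\Sigma$ given by \eqref{Aon}
and \eqref{mean}. Each of these problems is linear. We then cut off the
traces of $A,\underline U$ on $t=t_*$ away from $X_*$, and solve again from
these data. By finite speed of propagation nothing changes near $(t_*,X_*)$.

Take $T'=T-t_*$ so small that, for $|t-t_*|\le3T'$, the supports stay in
$\cO$ and all resonant points lie in the region where nothing has changed.
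This is possible by (H) and the decay of $V_0$. If $t_*>0$ we also take
$\cO\subset\{t>0\}$. Finally, multiply $A$ and $\underline U$ by a function of
$t$ which equals $1$ for $|t-t_*|\le2T'$ and is supported in $|t-t_*|<3T'$.
Within $[0,T]$ this modifies them only on a compact subset of $\{s<0\}$.
There $\fa=O(\gamma)$ by \eqref{split}, so that $\gamma|\fa|^2$ goes into $E_5$.

A term $f\fm$ of nonzero frequency equals $\partial_x(f\fm/i\xi_\fm)$ up to
terms of the same frequency and higher weight. Using this at weights $3$ and
$4$ gives the stated form of $E_a$. After a cutoff in time outside $[0,T]$,
\eqref{transport} gives \eqref{cancel}. By \eqref{Aon},
$2|A|^2|\cR\Xi|=\pi\omega^2|\hat b_k|^2\sech^2(kh)$ on $\Sigma$. Together with
\eqref{action} and \eqref{mean}, this is \eqref{eff}.
\end{proof}

We cut off $U_0$ and the $u_{(m)}$ in time, away from $[0,T]$ and, for $U_0$,
away from $\cO$. Then $U_a$ is defined for all $t$ and vanishes for large $|t|$.

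\section{Space-time estimates}

\subsection{Function spaces}
The operator $P_\iota=D_\tau+\re\Op(p_\iota)$ is conjugate to $D_\tau$ by the
unitary propagator of $\re\Op(p_\iota)$, so it is self-adjoint on $L^2(\R^2)$.
Let $\lambda\ge2$ be a large parameter, and assume $\lambda\gamma\le\e$. In
this section constants do not depend on $\lambda$. Put
\[
\varpi(\mu)=\min(1,|\mu|+\lambda\gamma),\qquad
\|y\|_\iota=\|\varpi(P_\iota)^{1/2}y\|,\qquad
\|y\|_\iota'=\|\varpi(P_\iota)^{-1/2}y\| .
\]
These norms are dual to each other and invariant under complex conjugation,
and $(\lambda\gamma)^{1/2}\|y\|\le\|y\|_\iota\le\|y\|$. To \emph{split at
modulation $\mu$} means to write $y=y^<+y^>$ with $y^<=\chi(P_\iota/\mu)y$.
This operation is bounded on $L^\infty L^2$. By the spectral theorem,
\begin{equation}\label{alpha}
\alpha_\mu(y):=\mu^{1/2}\|y^>\|+\mu^{-1/2}\|P_\iota y^<\|
\quad\text{satisfies}\quad
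\sum_{\mu\le1\text{ dyadic}}\alpha_\mu(y)^2\ls\|y\|_\iota^2 .
\end{equation}

\begin{lemm}\label{basic}
For both norms, $\Op S(1)$ is uniformly bounded, and multiplication by the
indicator function of a time interval has norm $\ls\gamma^{-\theta}$. Moreover
\[
\|y\|_\iota+\gamma^\theta\|y\|_{L^\infty L^2}\ls\|(P_\iota-i\lambda\gamma)y\|'_\iota,
\qquad
\|F\|'_\iota\ls\gamma^{-\theta}\|F\|_{L^1L^2}+\|F\| .
\]
\end{lemm}

\begin{proof}
By \eqref{comm}, $\Op S(1)$ is bounded for the norms $\|y\|$ and
$\|(|P_\iota|+\lambda\gamma)y\|$. Interpolate, and take the sum of the
resulting space with $L^2$. For the other claims, conjugate $P_\iota$ to
$D_\tau$ and take the Fourier transform in $\tau$. Time cutoffs become
modulated Hilbert transforms. These are uniformly bounded for the $A_2$
weight $\varpi^{1-2\theta}$, which differs from $\varpi$ by a factor at most
$\gamma^{-2\theta}$. The last two estimates follow from
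$\varpi\ls|\mu-i\lambda\gamma|$, the Cauchy--Schwarz inequality, and
\[
\int\varpi\,|\mu-i\lambda\gamma|^{-2}d\mu+\int_{-1}^1\varpi^{-1}d\mu\ls|\log\gamma| .
\qedhere
\]
\end{proof}

For $u=(u^1,u^2)$ we set $u_\iota=u^1+\iota\mathsf Cu^2$ and
\[
\|u\|_{\cX^n}=\sum_\iota\|\Lambda_nu_\iota\|_\iota,\qquad
\|u\|_{\cN^n}=\sum_\iota\|\Lambda_nu_\iota\|'_\iota .
\]

\subsection{Local smoothing and dispersion}
The first lemma is a positive commutator estimate of the kind used by
Kato \cite{K}.

\begin{lemm}\label{smooth}
Let $q\in S(1)$ be supported over $\cO$ in a window of the branch $\iota$.
For $\e\le\rho\le1$ and $0<a<\frac12$,
\[
\|\jb{s/\rho}^{-1/2}\Op(q)y\|\ls\rho^a\lambda^{a-1/2}\gamma^{-1/2}\|y\|_\iota .
\]
Consequently, if $|F|\ls\gamma^2/(|s|+\e)$ on $\cO$ and
$\|F-\Op(q)^*F\|\ls\gamma$, then $\|F\|'_\iota\ls\gamma^{1/2-\theta}$.
\end{lemm}

\begin{proof}
Since $\gamma^2/\rho^2\le\gamma$, we have on $L^2$
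\[
i[P_\iota,\arctan(s/\rho)]
=\frac\gamma\rho\jb{s/\rho}^{-1}\Op(s_t+s_X\partial_\xi p_\iota)\jb{s/\rho}^{-1}+O(\gamma).
\]
We apply this to $\Op(q)y$. By \eqref{window}, the middle symbol may then be
replaced by a globally elliptic one of constant sign, with another error
$O(\gamma)$. G\aa rding's inequality and \eqref{comm} give
\[
\gamma\rho^{-1}\|\jb{s/\rho}^{-1}\Op(q)y\|^2\ls\|P_\iota y\|\,\|y\|+\gamma\|y\|^2 .
\]
This also holds, trivially, for $\rho\ge1$. If $y$ is spectrally supported
where $|P_\iota|+\lambda\gamma\sim\mu$, it follows that
$\|\jb{s/\rho}^{-1}\Op(q)y\|\ls(\rho\mu/\gamma)^a\|y\|$. Sum over dyadic
$\mu\in[\lambda\gamma,1]$, and use the trivial bound for $|P_\iota|\ge1$. Then
use $\jb{s/\rho}^{-1/2}\ls\sum_{j\ge0}2^{-j/2}\jb{s/2^j\rho}^{-1}$.

The part of $F$ in $\cO\cap\{|s|+\e\sim\rho\}$ has $L^2$ norm
$\ls\gamma\rho^{-1/2}$. The last claim follows by duality, with $a$ close to
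$\frac12$.
\end{proof}

The second lemma uses dispersion on short time intervals, an idea that goes
back to Bahouri \& Chemin \cite{BC}.

\begin{lemm}\label{disp}
One has $\|\jb D^{-4}y\|_{L^2L^\infty}\ls\gamma^{-5/12}\|y\|_\iota$.
\end{lemm}

\begin{proof}
For constant $h$, the function $\omega''$ vanishes only at $\xi=0$, to first
order, and $|\omega''|\sim|\xi|^{-3/2}$ at infinity. By van der Corput's
lemma, the kernel of $\jb D^{-6}e^{-i\tau p_\iota(D)}$ is
$O(|\tau|^{-1/3})$. By the $TT^*$ argument, free solutions with frozen
coefficients and data $f$ are bounded in $L^2([0,\ell];L^\infty)$ by
$\ell^{1/3}|f|_{H^3}$.

Take $\ell=1/\e$, and cut $\jb D^{-4}y$ into pieces $y_j$ by a smooth
partition of unity on squares of side $\ell$ in $(\tau,x)$. Let $P^j$ be
$D_\tau+\Op(p_\iota)$ with coefficients frozen in the $j$-th square. Freezing
costs $\gamma\ell=\e$, and commuting with the cutoffs costs $1/\ell=\e$. Thus
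\[
\sum_j\|P^jy_j\|_{L^2H^3}^2\ls\|P_\iota y\|^2+\e^2\|y\|^2 .
\]
Duhamel's formula gives
$\|y_j\|_{L^2L^\infty}\ls\ell^{5/6}\|P^jy_j\|_{L^2H^3}$, and therefore
\[
\|\jb D^{-4}y\|_{L^2L^\infty}\ls\gamma^{1/12}(\|y\|+\e^{-1}\|P_\iota y\|).
\]
Split at modulation $\e$ and apply this to $y^<$. For $y^>$ use the Sobolev
embedding and $\|y^>\|\ls\gamma^{-1/4}\|y\|_\iota$.
\end{proof}

\subsection{Three wave interactions}

\begin{lemm}\label{triad}
Let $\xi_1+\xi_2+\xi_3=0$ and $\Omega=\sum\iota_j\omega(h,\xi_j)$. If the
three signs agree, then $\Omega=\xi_1\xi_2\xi_3\,e$. If $\iota_l$ differs from
the other two, then $\Omega=\xi_l\,e$. In both cases $e$ is smooth and never
zero, and $1/e$ and its derivatives have polynomial growth.
\end{lemm}

\begin{proof}
In the first case $\Omega$ vanishes on the three lines $\xi_j=0$, which gives
the factorization. We have $-\partial_\xi c\gtrsim\xi\jb\xi^{-5/2}$ for
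$\xi>0$. Hence, for $\xi,\xi'>0$,
\[
\omega(\xi)+\omega(\xi')-\omega(\xi+\xi')\ge\xi\big(c(\xi)-c(\xi+\xi')\big)
\gtrsim\xi\xi'(\xi+\xi')\jb{\xi+\xi'}^{-5/2}.
\]
In the second case $\pm e$ is the sum of $c(\xi_l)$ and a difference quotient
of the increasing function $\omega$.
\end{proof}

Let $\Delta_N$, $N\in\gamma2^{\mathbb N}$, be a Littlewood--Paley
decomposition whose first block contains $|\xi|\le\gamma$. Put
$[y]_\iota=\|y\|_\iota+\|y\|_{L^\infty L^2}$.

\begin{prop}\label{product}
For all signs and all $n\ge0$,
\[
\|\jb D^n\sm(\sm y_1\cdot\sm y_2)\|'_{\iota_3}\ls\gamma^{-5/12-\theta}\,
[\jb D^{n+m_0}y_1]_{\iota_1}[\jb D^{n+m_0}y_2]_{\iota_2}.
\]
\end{prop}

\begin{proof}
Let $I=\iint\prod_{j=1}^3\sm\Delta_{N_j}y_j\,d\tau dx$, and set
$N=\max(1,N_1,N_2,N_3)$ and $\mu=\prod\min(N_j,1)$. The two largest
frequencies are comparable, and there are $O(|\log\gamma|)$ blocks below
frequency $1$. So it is enough to show that
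\begin{equation}\label{tri}
|I|\ls N^{m_0}\gamma^{-5/12}[y_1]_{\iota_1}[y_2]_{\iota_2}\|y_3\|_{\iota_3}.
\end{equation}
Say that a trilinear form has size $\kappa$ if it is bounded by
\[
\kappa N^{m_0}\|y_i\|\,\|\jb D^{-4}y_j\|_{L^2L^\infty}\|y_l\|_{L^\infty L^2}
\]
for every permutation $(i,j,l)$. Given $i$, we always choose $l\neq3$ and
apply Lemma \ref{disp} to $y_j$. The form $I$ has size $\mu^{1/2}$, which
proves \eqref{tri} if $\mu\le\gamma$. Otherwise, split the three factors at
modulation $\mu$. A term which contains some $y_i^>$ is estimated by
\eqref{alpha}. It remains to consider $I(y_1^<,y_2^<,y_3^<)$.

We claim that $I$ is a sum of forms of size $\mu^{-1/2}$, in each of which
one argument $y_i$ is replaced by $P_{\iota_i}y_i$ or by $\gamma y_i$. By
\eqref{alpha} this finishes the proof. The claim is symmetric in the three
indices, so we may assume that $N_3$ is largest. Let $\mathcal B$ be the
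bilinear operator with symbol
\[
\beta(t,X,\xi_1,\xi_2)=\Omega^{-1}\prod_j(\sm\Delta_{N_j})(\xi_j),\qquad
\xi_3=-\xi_1-\xi_2 .
\]
By Lemma \ref{triad}, $\beta$ is $O(\mu^{-1/2}N^{m_0})$. So are a fixed number
of its derivatives $\partial_{t,X}$, $N_1\partial_{\xi_1}$,
$N_2\partial_{\xi_2}$. The kernel of $\mathcal B$ is thus integrable, and the
associated form has size $\mu^{-1/2}$. Now
\[
\mathcal B(P_{\iota_1}y_1,y_2)+\mathcal B(y_1,P_{\iota_2}y_2)-P_{\iota_3}\mathcal B(y_1,y_2)
\]
has symbol $\Omega\beta+\gamma\beta'$. The composition formula, used in one
variable at a time, controls $\beta'$ by terms of the types $\beta$,
$\partial_{t,X}\beta$ and $\partial_{\xi_j}\beta\,\partial_Xp_{\iota_j}(\xi_j)$.
Since $p_\iota\in S(\jb\xi_\gamma)$, the symbol $\beta'$ obeys the same bounds
as $\beta$, with rapid decay in $\xi_j/N_j$. This proves the claim.
\end{proof}

The lee wave has $L^2(dx)$ norm of order one, which is too large for
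Proposition \ref{product}. The next estimate is the main point of the
analysis. In it we cannot afford to lose any power of $\gamma$.

\begin{prop}\label{wave}
For $f\in C_0^\infty(\cO)$ and all signs $\iota,\iota'$,
\[
|\jb{f\fa\,\sm y,\sm z}|\ls
\big(\lambda^{-1/8}\|\chi(D/4k)y\|_\iota+\e\|y\|+\|P_\iota y\|\big)\|z\|_{\iota'} .
\]
The same holds for $\bar\fa$, by conjugation.
\end{prop}

\begin{proof}
The relevant resonance function is
\begin{equation}\label{Omega}
\Omega=\phi_t+p_{\iota'}(\xi+\phi_X)-p_\iota(\xi)
=\iota'\omega(\xi+\phi_X)-\iota\omega(\xi)-\omega(\phi_X).
\end{equation}

\noindent
- \emph{Nonresonant part.} Suppose that $|\Omega|\gtrsim1$ on the support of a
multiplier $q\in S^0$. By Lemma \ref{calc}(i), the operator
$\mathcal B=\fa\Op(fq/\Omega)$ satisfies
\[
f\fa\,q(D)=P_{\iota'}\mathcal B-\mathcal BP_\iota+O(\gamma)
\]
on $L^2$. Split $z$ at modulation $1$, and use this identity against $z^<$.
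We get
\[
|\jb{f\fa\,q(D)y,z}|\ls(\e\|y\|+\|P_\iota y\|)\|z\|_{\iota'} .
\]
The factors $\sm\in S(1)$ are harmless, by \eqref{comm} and Lemma \ref{basic}.

By Lemma \ref{triad} and the behavior of $\Omega$ at infinity, two cases are
left: $|\xi|\le\xi_0$ with $\iota'=+$, and $|\xi+k|\le\xi_0$ with $\iota=+$.
By Lemma \ref{calc}(i) we may localize $z$ to the window at $k$ in the first
case and to the window at $0$ in the second, with an error $O(\gamma)$. The
substitution $(y,z)\mapsto(\bar z,\bar y)$ exchanges the two cases. It
therefore suffices to prove
\begin{equation}\label{goal}
|\jb{\fa\,\Pi_0\sm y,\Pi z}|\ls\lambda^{-1/8}
\qquad\text{if }\|y\|_\iota=\|z\|_+=1 .
\end{equation}
Here $\Pi_0,\Pi\in\Op S^0$ have symbols supported over $\cO$, in the windows at
$0$ and at $k$. The blocks $N\le\lambda\gamma$ of $y$ together contribute at
most $C\e(\lambda\gamma)^{1/2}\|y\|\|z\|\ls\lambda^{-1/2}$. From now on
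$\lambda\gamma<N\ls\xi_0$.

\smallskip\noindent
- \emph{Truncation of the wave.} Let $\rho=N+\gamma/N$ and
$w_N=\rho^{-1/2}\jb{s/\rho}^{-1}$. Define
\[
\fa_N=\begin{cases}
\e\,\Theta(s/\rho)e^{i\phi/\gamma}&\text{if }N\le\e,\\
\e\,\Theta(s/\e)e^{i\phi/\gamma}+\e\,\chi(s/\rho)\Phi_1(s/\e)e^{ikx}&\text{if }N>\e .
\end{cases}
\]
In the first case $\rho\sim\gamma/N$, and in the second $\rho\sim N$. In both
cases $\e\ls N^{1/2}w_N$, and \eqref{split} gives
\begin{equation}\label{aN}
|\fa_N|\ls\e,\qquad|\fa-\fa_N|\ls\gamma N^{-1/2}w_N,\qquad
|(\gamma d-i\,d\phi)\fa_N|\ls\gamma N^{1/2}w_N .
\end{equation}
Write $\Pi_0\sm\Delta_N=N^{1/2}Q_N$, with $Q_N=\Op(q_N)$ and $q_N$ bounded in
$S(1)$. Lemma \ref{smooth} with $a=3/8$, applied to both factors, gives
\begin{equation}\label{layer}
\gamma\|w_N^{1/2}Q_Ny\|\,\|w_N^{1/2}\Pi z\|\ls\rho^{1/4}\lambda^{-1/4}.
\end{equation}
Since $\sum_N\rho^{1/4}\ls1$, we may replace $\fa$ by $\fa_N$ in the $N$-th
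term of \eqref{goal}.

\smallskip\noindent
- \emph{The commutator identity.} We have
$\partial_\xi\Omega(0)=\partial_\xi\omega(\phi_X)-\iota\sqrt h\ne0$. Hence, for
$\xi_0$ small, $Q_N'=\Op(Nq_N/\Omega)$ is bounded in $\Op S(1)$. Put
$W_N=N^{1/2}\fa_NQ_N$ and $\mathcal B_N=N^{-1/2}\fa_NQ_N'$. By \eqref{aN},
\[
|\fa_N(x')-\fa_N(x)e^{i\phi_X(X)(x'-x)}|\ls\gamma N^{1/2}w_N(x)\jb{x-x'}^3 .
\]
When $P_+$ is paired with $\Pi z$, we may replace $p_+$ by $p_+\chi(\xi/4k)$
at a cost $O(\gamma)$. Its kernel is then bounded and rapidly decreasing.
Moving it across $\fa_N$ shifts $\xi$ by $\phi_X$, with the error just
displayed. In the same way $D_\tau$ is shifted by $\phi_t$. We bound these
errors by \eqref{layer}, with $Q_N'$ in place of $Q_N$. The remaining errors of
the symbolic calculus are $O(\gamma\e N^{-1/2})$ on $L^2$. Thus
\begin{equation}\label{ident}
\jb{W_Ny,\Pi z}=\jb{\mathcal B_Ny,\Pi P_+z}-\jb{\mathcal B_NP_\iota y,\Pi z}
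+O\big(\rho^{1/4}\lambda^{-1/4}+\lambda^{-1}\e N^{-1/2}\big).
\end{equation}
The sum of these errors over $N$ is $O(\lambda^{-1/4})$.

\smallskip\noindent
- \emph{Summation.} Split $y$ and $z$ at modulation $N$. Use \eqref{ident} for
the pair $(y^<,z^<)$, and estimate the pairs $(y^>,z)$ and $(y^<,z^>)$
directly. Apart from the errors above, we find
\[
|\jb{W_Ny,\Pi z}|\ls\alpha_N(y)\,b_N+\alpha_N(z)\,b_N',
\]
where, with a sum over $Q\in\{Q_N,Q_N'\}$ understood,
\[
b_N=\|Q^*\bar\fa\,\Pi z\|+\|(\fa-\fa_N)\Pi z\|+\e\|z^>\|,\qquad
b_N'=\e\|Qy\|+\e\|y^>\| .
\]
The sums $\sum\pm Q_N$ and $\sum\pm Q_N'$ are bounded in $\Op S(1)$. So the
terms containing $Q$ have $\ell^2_N$ norm $\ls\e(\|y\|+\|z\|)\ls\lambda^{-1/2}$.
The same bound holds for the terms $\e\|y^>\|,\e\|z^>\|\ls\e N^{-1/2}$.
Finally, $N\rho\ge\gamma$, so \eqref{aN} and Lemma \ref{smooth} give
$\|(\fa-\fa_N)\Pi z\|\ls\rho^{3/8}\lambda^{-1/8}$. Now \eqref{goal} follows
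from \eqref{alpha} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Estimate of the residual}

\begin{prop}\label{residual}
For every $n$ and every interval $I\subset[0,T/\gamma]$, one has
$\|1_IE_a\|_{\cN^n}\ls\gamma^{1/2-\theta}$.
\end{prop}

\begin{proof}
The terms $\partial_xE_4$ and $E_5$ are estimated by
$\|\cdot\|_\iota'\le\e^{-1}\|\cdot\|$. In the other terms we drop $1_I$, by
Lemma \ref{basic}. We write $\Lambda_n\partial_x$ as a multiplier in $S(1)$
times $\jb D^{n+1}$, and apply Lemma \ref{calc}(ii) to $\jb D^{n+1}$ and
$\mathsf C$. Up to terms like $E_4$ and $E_5$, we are left with $\|F\|'_\iota$,
where $F=f\fm$ is scalar and of weight $3$. By conjugation, it is enough to
consider $\fa^3$, $|\fa|^2\fa$ and $\fa\fe_m$. Let
$d_\iota=\tau_\fm+p_\iota(\xi_\fm)$. Splitting at modulation $\rho$ shows that
\begin{equation}\label{ell}
F=P_\iota g+g'\quad\Longrightarrow\quad
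\|F\|'_\iota\ls\rho^{-1/2}\|F\|+\rho^{1/2}\|g\|+\|g'\|'_\iota
\qquad(\e\le\rho\le1).
\end{equation}
If $d_\iota(t_*,X_*)\ne0$, take $g=F/d_\iota$ and $\rho=1$. Then $\|F\|\ls\e$
and $\|g'\|\ls\gamma$, which is enough.

In the remaining cases the frequency of $\fm$ is the center of a window of
the branch $\iota$. By \eqref{split}, the functions below are sums of WKB
terms whose amplitudes vary on scales at least $1/\e$ in $x$. They are
therefore localized in that window up to $O(\gamma^\infty)$, as Lemma
\ref{smooth} requires.

For $\iota=+$, take the monomials $\gamma\fa$ and $|\fa|^2\fa$ together. By
\eqref{cancel} and \eqref{split}, their sum is bounded by
$C\e^3\jb{s/\e}^{-1}$ on both sides of $\Sigma$, and Lemma \ref{smooth} applies.

There remain $\fa\fe_{-k}$ with either sign, and $\fa\fe_{-2k}$ with $\iota=+$.
For these we have, respectively,
\[
d_\iota=\nu s\big(s_t+(V_0+\iota\sqrt h)s_X\big)+O(s^2),\qquad
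d_+=2\nu s\,\cR s+O(s^2).
\]
So $d_\iota/s$ does not vanish. The part of $F$ where $|s|\ls\e$ is covered by
Lemma \ref{smooth}. Cut the rest smoothly into $O(|\log\gamma|)$ pieces
$F_\rho$, supported where $|s|\sim\rho$. Then $\|F_\rho\|\ls\e\rho^{1/2}$. With
$g=F_\rho/d_\iota$ we have $\|g\|\ls\e\rho^{-1/2}$, and \eqref{da} gives
$|g'|\ls\gamma^2/(|s|+\rho)$. We conclude by \eqref{ell} and Lemma \ref{smooth}.
\end{proof}

\section{Homogenization with estimates through the resonance}

For an interval $I=[0,\tau_1]\subset[0,T/\gamma]$ we set
$\cE_n(u)=\|1_Iu\|_{\cX^n}+\sup_I|u|_n$.

\subsection{Linear stability of the approximate solution}

\begin{prop}\label{linear}
For each $m\ge m_0$ there is $\lambda$ such that, for small $\gamma$, every
$H^\infty$ solution on $I$ of
$\partial_\tau u+\partial_xd_U\cF(U_a,\gamma b)u=F$ satisfies
\[
\cE_m(u)\ls\gamma^{-\theta}\big(|u(0)|_{m+m_0}+\|1_IF\|_{\cN^{m+m_0}}\big).
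\]
\end{prop}

\begin{proof}
Say that an operator is \emph{of type $n$} if it equals
$\fa\Op(q)+\bar\fa\Op(q')+O(\gamma)$, where $q,q'\in S^n$ are supported over
$\cO$ and the remainder has order $n$. By Lemmas \ref{flux} and \ref{calc},
multiplication by $B$, $V-V_0$ or $\sg-1$ is of type $0$. By \eqref{Kexp},
$K-\mathsf C^2$ is of type $-\infty$. Hence $\cW$ is of type $0$.

An operator $\partial_xO(\e)$ is bounded on the scales $\cX^n$, $\cN^n$ and
$|\cdot|_n$, with a fixed loss of derivatives. We may therefore work with
\eqref{good}. We subtract $\chi(\tau)u(0)$, which adds a source supported in
$[0,1]$ that is controlled by Lemma \ref{basic}. We then extend the source by
zero, solve for all times with $u=0$ for $\tau<0$, and multiply by
$e^{-\lambda t}$. For large times the reference state is at rest and the
Sobolev norms of solutions are bounded, so all the norms below are finite. We
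keep the names $u$ and $F$, with $\partial_\tau$ replaced by
$\partial_\tau+\lambda\gamma$. Let $y$ be the variable of \eqref{diag}, and set
\[
\mathsf X=\|u\|_{\cX^m},\qquad
\mathsf L=\|y\|_{L^2H^{m'}}+\sum_\iota\|\Lambda_0u_\iota\|,\qquad
\mathsf F=\|F\|_{\cN^{2m'-m+2}},
\]
where $m'-m$ is a sufficiently large absolute constant.

\smallskip\noindent
- \emph{Estimate with loss of derivatives.} The flux in \eqref{good} is
$\Op(A_0)u$ plus an operator of type $0$ acting on $u$. We have
$(1,\iota c)A_0=(V_0+\iota c)(1,\iota c)$. By \eqref{comm} and Lemma
\ref{calc}(i), $G_\iota=(P_\iota-i\lambda\gamma)\Lambda_mu_\iota$ is therefore
the sum of $-i\Lambda_mF_\iota$, of a term of $L^2$ norm $\ls\gamma\mathsf L$,
and of finitely many terms
\[
\Op(q)\,\sm\,f\fa\,\sm\,\Op(q')\Lambda_mu_{\iota'},\qquad
q\in S(1),\quad q'\in S(\jb\xi^2),
\]
together with their analogues for $\bar\fa$. The same decomposition with
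$m+2$ in place of $m$ shows that
$\|P_{\iota'}\Op(q')\Lambda_mu_{\iota'}\|\ls\e\mathsf L+\mathsf F$. Lemma
\ref{basic} and Proposition \ref{wave} now give
\begin{equation}\label{step1}
\mathsf X\ls\sum_\iota\|G_\iota\|'_\iota\ls\lambda^{-1/8}\mathsf X+\e\mathsf L+\mathsf F .
\end{equation}

\smallskip\noindent
- \emph{High frequencies.} Let $\Gamma=(1-\chi(D/8k))\jb D^{m'}$. The operator
$\cW'=i[\cH,\Gamma]+\Gamma\cW$ is of type $m'$, and its symbols vanish for
$|\xi|\le2k$. For $|\xi|\ge2k$, the function \eqref{Omega} is elliptic of
order $0$ if $\iota=\iota'$, and of order $\frac12$ otherwise. Divide the
$(\iota',\iota)$ entry of the symbol of the $\fa$-term of $\cW'$ by $i\Omega$.
Do the same for the $\bar\fa$-term, with $-\phi$ in place of $\phi$. This
defines an operator $\mathcal B$ of type $m'$, whose off-diagonal entries have
order $m'-\frac12$.

Write $\cH=\cH_0+\cH_1$, with $\cH_0=\operatorname{diag}\re\Op(p_\iota)$. By
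Lemma \ref{calc}(i), $[\partial_\tau+i\cH_0,\mathcal B]-\cW'$ is $O(\gamma)$ of
order $m'$. The operator $\cH_1$ is $O(\e)$; its part of order $1$ is scalar
and its part of order $\frac12$ is diagonal. Hence $[\cH_1,\mathcal B]$ is
$O(\gamma)$ of order $m'$, and so is $\mathcal B\cW$.

Let $\mathcal Tu=(\Gamma-\mathcal B)y$. We have shown that
\[
\|(\partial_\tau+\lambda\gamma+i\cH)\mathcal Tu-\mathcal TF\|\ls\gamma\mathsf L .
\]
As $\cH$ is symmetric,
$\lambda\gamma\|\mathcal Tu\|^2\ls\gamma\mathsf L^2+|\jb{\mathcal TF,\mathcal Tu}|$.
Now $\mathcal T$ differs from $u\mapsto(\Gamma u_\iota)_\iota$ by an operator
$O(\e)$ of order $m'$. Moving derivatives onto $F$, we obtain
\[
|\jb{\mathcal TF,\mathcal Tu}|\ls\mathsf F\mathsf X
+\e\|F\|_{L^2H^{2m'-m+1}}\|u\|_{L^2H^{m-1}}\ls\mathsf F\mathsf X .
\]
Also $\mathsf L\ls\|\mathcal Tu\|+\e\mathsf L+(\lambda\gamma)^{-1/2}\mathsf X$.
Therefore
\begin{equation}\label{step2}
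\lambda\gamma\mathsf L^2\ls\gamma\mathsf L^2+\mathsf X^2+\mathsf F^2 .
\end{equation}

The constants in \eqref{step1} and \eqref{step2} do not depend on $\lambda$.
For $\lambda$ large these two inequalities give
$\mathsf X+\e\mathsf L+\sum\|G_\iota\|'_\iota\ls\mathsf F$. We fix $\lambda$. On
bounded intervals of $t$, the functions $e^{\pm\lambda t}$ then agree with slow
multipliers, and Lemma \ref{basic} completes the proof.
\end{proof}

\subsection{Regularity of the exact solution}
To recover the lost derivatives we need a crude bound in high norms, with a
power of $\gamma$ which does not depend on the norm. We use an order by order
reduction of the linearized operator, in the manner of Iooss, Plotnikov \&
Toland \cite{IPT}.

\begin{prop}\label{high}
Let $M\ge1$, and let $m$ be large in terms of $M$. Let $U=U_0+u$ be an
$H^\infty$ solution of \eqref{fast} on $I$, with $|u(0)|_{H^n}\ls\e^{-1}$ for
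all $n$ and
\[
\sup_I|u|_{H^m}\ls\e^{-1},\qquad\sup_I|u|_{C^{m-1}}\le\gamma^{1/4},\qquad
\int_I|u|^2_{C^{m-6}}\,d\tau\ls1 .
\]
Then $\sup_I|U|_{H^{m+M}}\ls\gamma^{-3/2}$.
\end{prop}

\begin{proof}
Let $n=m+M+3$ and $Z=\partial_x^nU$. Let $J=M+m_0$, so that $2J<n$. We call a
term \emph{negligible} if its $H^1$ norm is $\ls\e^{-1}$. Let
$\mathcal L=d_U\cF(U,\gamma b)$, and let $\mathcal L_j$ be its $j$-fold
commutator with $\partial_x$. By Fa\`a di Bruno's formula, the expression
\[
\partial_\tau Z+\partial_x\sum_{j\le J}\binom nj\mathcal L_j\,\partial_x^{n-j}U
\]
is a sum of terms in which each factor $U$ carries fewer than $n-J$
derivatives. It is negligible by Lemma \ref{flux}(i). For the terms in which
only the bottom is differentiated, we put the Sobolev norm on $v$, since they
vanish for $v=0$.

We now compute with symbols that are expansions in powers of $|\xi|^{1/2}$ on
each half line, truncated at order $-J$. The remainders, applied to $Z$, are
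negligible. The number of derivatives of the coefficients which are used
depends only on $J$; this is the condition on $m$. By Lemma \ref{flux}(ii),
$K$ and $\mathsf C^2$ both have symbol $|\xi|^{-1}$. The sum above is the
expansion of $\partial_x^n\mathcal L\partial_x^{-n}$, applied to $Z$. We
conjugate the changes of variables leading to \eqref{diag} by $\partial_x^n$.
This yields $y$ such that $|Z|_{H^{-3}}\ls|y|_{L^2}+\e^{-1}$ and
\[
|(\partial_\tau+i\cH-\cW_n)y|_{L^2}\ls\e^{-1}.
\]
Here $\cW_n$ has order $0$. Its coefficients are polynomials in $V$,
$\sg^{\pm1/2}$ and their derivatives, and every term contains a derivative.

Let $\mathsf e(\tau)=\gamma+|u|^2_{C^{m-6}}$. Let $\cC$ be the set of functions
$f+\Op(q)u+O(\mathsf e)$, where $f$ is slow and $q$ is a row of symbols. Let
$\cC'$ be the set of functions $\partial_x\Op(q)u+O(\mathsf e)$. Here
$O(\mathsf e)$ refers to the finitely many derivatives that are needed. The set
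$\cC$ is an algebra containing $V$ and $\sg^{\pm1/2}$, and $\cC'$ is an ideal.
Since $\partial_\tau u=-\partial_x\Op(A_0)u+O(\mathsf e)$, both $\partial_x$ and
$\partial_\tau$ map $\cC$ into $\cC'$. So the coefficients of $\cW_n$ belong to
$\cC'$. Moreover
\[
\mathbf D\Op(q)u=\partial_x\Op\big(q(V_0-A_0)\big)u+O(\mathsf e),
\]
and the matrix $V_0-A_0$ is invertible for every $\xi$. Thus each $f\in\cC'$ can
be written $f=\mathbf Df'+O(\mathsf e)$, with $f'\in\cC$ and
$f'=O(\mathsf e^{1/2})$.

Consider in turn the orders $-j/2$, $j=0,1,\dots,2J$. An off-diagonal term
$f|\xi|^{-j/2}$ of $\cW_n$ is removed by conjugating with the identity plus an
off-diagonal entry $\pm f(2i\sqrt\sg)^{-1}|\xi|^{-(j+1)/2}$. A diagonal term is
reduced to $O(\mathsf e)$ by conjugating with $1-f'|\xi|^{-j/2}$ in that entry.
Indeed, the other new terms of the same order are multiples of $f'V_x$ or of
$f'f$, which are $O(\mathsf e)$. In both steps the new terms of lower order have
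coefficients in $\cC'$. We end with an equivalent unknown $\tilde y$ for which
all coefficients are $O(\mathsf e)$, so that
\[
\frac d{d\tau}|\tilde y|_{L^2}\ls\mathsf e\,|\tilde y|_{L^2}+\e^{-1}.
\]
Since $\int_I\mathsf e\,d\tau\ls1$ and $|I|\le T/\gamma$, Gronwall's lemma gives
the result.
\end{proof}

\subsection{Convergence analysis}

\begin{thm}\label{main}
Let $b$ be a real trigonometric polynomial of mean zero, and let $U_0$ be an
$H^\infty$ solution of \eqref{sw} satisfying {\rm(H)}. Let $T>t_*$ and $U_a$ be
given by Proposition \ref{approx}. Consider a family of data such that
\begin{equation}\label{adm}
|U(0)-U_a(0)|_n\le C_n\gamma^{1/2}\qquad\text{for all }n .
\end{equation}
If $t_*>0$, this includes all data \eqref{data}. For $\gamma$ small enough, the
water wave equations \eqref{ww} have a unique $H^\infty$ solution with these
data on $0\le t\le T$. For all $m$ and $\theta>0$, as $\gamma\to0$,
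\begin{equation}\label{final}
\sup_{0\le t\le T}|U-U_a|_m\le C_{m,\theta}\,\gamma^{1/2-\theta}.
\end{equation}
In particular \eqref{conv}, \eqref{lee} and \eqref{weak} hold, and the limits
in \eqref{weak} solve \eqref{eff}.
\end{thm}

\begin{proof}
We may assume $\theta\le1/200$. Fix $m_0$ larger than the sum of all the losses
in Lemmas \ref{flux} and \ref{disp} and Propositions \ref{product} and
\ref{linear}. Take $M\ge m_0+4m_0/\theta$. Then take $m$ large as in Proposition
\ref{high}, and $\lambda$ as in Proposition \ref{linear}. Let $r=U-U_a$. Suppose
that the solution exists on $I$ and that
\begin{equation}\label{boot}
\cE_m(r)\le\gamma^{1/2-3\theta}.
\end{equation}
This holds for small $\tau_1$, and the left side is continuous in $\tau_1$.

We have $U_a-U_0=O(\e)$, and Lemma \ref{disp} gives
\[
\int_I|r|_{C^{m-6}}^2\,d\tau\ls\gamma^{-5/6}\cE_m(r)^2\le1 .
\]
So Proposition \ref{high} applies, and it implies $\cE_{m+M}(r)\ls\gamma^{-3}$.
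Cutting $r$ at frequency $R=\gamma^{-\theta/m_0}$, we obtain
\[
\cE:=\cE_{m+m_0}(r)\ls R^{m_0}\cE_m(r)+R^{m_0-M}\gamma^{-3}\ls\gamma^{1/2-4\theta}.
\]

By Lemma \ref{flux}, the equation for $r$ is
\[
\partial_\tau r+\partial_xd_U\cF(U_a,\gamma b)r=-E_a-\partial_xN_2-\partial_xN_3 .
\]
Here $N_2$ is a finite sum of terms
$\Op(q_3)(\Op(q_1)r_\iota\cdot\Op(q_2)r_{\iota'})$, with symbols of fixed order.
The term $N_3$ is quadratic in $r$, with an additional factor $O(\e)$ or $r$.
In the norm required by Proposition \ref{linear}, Proposition \ref{product}
bounds $1_I\partial_xN_2$ by $\gamma^{-5/12-\theta}\cE^2$. For $N_3$ we use
$\|\cdot\|'_\iota\le\e^{-1}\|\cdot\|$. We put one factor $r$ in $L^2L^\infty$, by
Lemma \ref{disp}, and one in $L^\infty L^2$. This gives the bound
$\e^{-1}(\e+\cE)\gamma^{-5/12}\cE^2$. Both bounds are
$\ls\gamma^{7/12-12\theta}$. Propositions \ref{linear} and \ref{residual} and
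\eqref{adm} now yield
\[
\cE_m(r)\ls\gamma^{-\theta}\big(\gamma^{1/2-\theta}+\gamma^{7/12-12\theta}\big)
\ls\gamma^{1/2-2\theta}.
\]
For small $\gamma$ this improves \eqref{boot}. Under \eqref{boot} the depth is
bounded below and $\sg=1+o(1)$. By the continuation criterion, the solution
exists and satisfies \eqref{boot} up to $t=T$. This proves \eqref{final}.

Let $u_1(X,Y)$ have mean zero in $Y$, and let $\tilde u_1$ be its periodic
primitive of mean zero. On $Y=x$ we have
$u_1=\partial_x\tilde u_1-\gamma\partial_X\tilde u_1$, so $|\gamma u_1|_n\ls\e$.
When $t_*>0$, $U_a(0)$ is itself of the form \eqref{data}. Hence \eqref{data}
implies \eqref{adm}.

Finally, \eqref{final} gives $|r|_{L^\infty}\ls\gamma^{1/2-\theta}$ and
$|r|_{L^2(dX)}\ls\gamma^{1-\theta}$. With \eqref{ansatz}, this proves
\eqref{conv} and \eqref{lee}. For a test function $f(X)$,
\[
\gamma^{-1}\Big|\int rf\,dX\Big|\le|r|_0\,|\sm f(\gamma\,\cdot)|_{L^2}\ls\gamma^{1/2-\theta}.
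\]
By \eqref{split} and nonstationary phase, the terms of nonzero frequency in
\eqref{ansatz} are $O(\gamma^\infty)$ as distributions. Moreover
$\mathfrak q=O(\e^3)$, and $\gamma^{-1}|\fa|^2\to1_{s>0}$ boundedly and almost
everywhere in $\cO$. This proves \eqref{weak}, and \eqref{eff} was obtained in
Proposition \ref{approx}.
\end{proof}

\end{document}
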